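# Randomness and optimal prediction: one integral for both Martin-Löf and Schnorr

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Schubert's *Predictability and Randomness* says that a sequence is random for a computable distribution exactly when that distribution predicts it optimally. It has a Martin-Löf form and a Schnorr form. The Schnorr form is usually proved by a separate and harder construction. We show that none is needed. Divide the test's score by the square root of its growth function, and the integral that proves the Martin-Löf form becomes computable, by a single inequality. Both forms follow in about a page, for every computable distribution. We also give a short proof of the companion theorem that effective predictors have Solomonoff's form.

## 1. The theorem

We use the definitions of Schubert [1]. Strings are binary, $\Lambda$ is the empty string, and $\sqsubseteq$ is the prefix relation. We write $z(n)$ for the prefix of $z$ of length $n$, and $[x]$ for the set of infinite extensions of $x$. Logarithms have base 2.

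A **predictor** is a function $q$ from strings to $[0,1]$ with $q(x)\ge q(x0)+q(x1)$. It is a **distribution** if equality always holds and $q(\Lambda)=1$. The uniform distribution is $\lambda(x)=2^{-|x|}$.

A real-valued function is *computable* if it can be computed to any requested precision. It is *lower semicomputable* ("incrementable" in [1]) if it is a nondecreasing limit of uniformly computable functions. A **growth function** is a computable, nondecreasing, unbounded $g:\mathbb N\to\mathbb N$. A sequence $(a_n)$ **grows observably** if $\limsup_n a_n/g(n)>0$ for some growth function $g$.

Fix a computable distribution $p$, and let $P$ be the probability measure with $P[x]=p(x)$. A **test** is a uniformly enumerable sequence $V_0\supseteq V_1\supseteq\cdots$ of sets of strings, each closed under extension, such that
$$\sum_{x\in V_m,\ |x|=n}p(x)\le 2^{-m}\qquad\text{for all }m,n.$$
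Its **critical level** is $m_V(x)=\sup\{m:x\in V_m\}$, with $\sup\emptyset=0$.

The **advantage** of a predictor $q$ over $p$ is
$$D_q(x)=\log\frac{q(x)}{p(x)}.$$
This is Schubert's difference of redundancies $rq(x)-rp(x)$. We set $D_q(x)=+\infty$ if $p(x)=0<q(x)$, and $D_q(x)=-\infty$ if $q(x)=0$.

For an infinite sequence $z$:

- $z$ is **Martin-Löf random** for $p$ if $m_V(z(n))$ is bounded for every test $V$.
- $z$ is **Schnorr random** for $p$ if there is no test $V$ with a computable lower bound $f\le m_V$ such that $f(z(n))$ grows observably.
- $p$ is **optimal** for $z$ if $D_q(z(n))$ is bounded above for every lower semicomputable predictor $q$.
- $p$ is **weakly optimal** for $z$ if there is no computable distribution $q$ such that $D_q(z(n))$ grows observably.

The convention for $0/0$ does not matter: if some $p(z(n))$ is zero, then $q=\lambda$ refutes both kinds of optimality.

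> **Theorem 1** (Theorems 5 and 10 of [1]). For every computable distribution $p$ and every infinite sequence $z$:
>
> **(A)** $z$ is Martin-Löf random for $p$ if and only if $p$ is optimal for $z$.
>
> **(B)** $z$ is Schnorr random for $p$ if and only if $p$ is weakly optimal for $z$.

The distribution $p$ may have zeros, atoms and irrational values.

## 2. Previous proofs and what is new

**Part (A)** is due to Levin [3] and, for the uniform distribution, to Schnorr [4]. The tests are Martin-Löf's [2]. The standard proof integrates the test in one direction and uses Ville's inequality [6] in the other; see [7, 8]. It is already a few lines long, and I keep it.

**Part (B)** is due to Schnorr [4] for the uniform distribution. General computable distributions were treated by Schnorr and Fuchs [5] and independently by Schubert [1]. The difficulty is that the integral used for (A) need not be computable, even when $f$ replaces $m_V$. As Schubert puts it, "the limit operation must somehow be cut short, without violating (sub-) additivity."

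Schubert solves this by a recursion on the binary tree. The textbook route goes back to [4]; see [7, §7.1], [8, Chapter 7], and [9] for a recent generalization. It works with tests whose levels have computable measure and sums a weighted series of martingales. A variant first cuts the test into finite sets, as in [10], and sums one measure for each set.

**The new step** is to put the discounted score
$$s(x)=\frac{f(x)}{\sqrt{g(|x|)}}$$
into the integral already used for (A). The discount tends to zero, which makes the integral computable. It does so slowly enough that the score still grows observably on $z$. This removes the second construction altogether.

| Hard direction of (B) | Schubert | Textbook route | This paper |
|---|---|---|---|
| Preparing the test | Tail lemma for prefix-free sets | New test with computable measures and prefix-free generators | None |
| Defining the predictor | Three-part recursion with maxima over prefix-free sets | Weighted series of martingales | The formula used for (A) |
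| Verifying it | Look-ahead search at each node, and an induction showing that the search ends | Convergence modulus, a growth function built from it, and tail estimates | Inequality (3) below |

The proof in Section 3 invokes no result from [1] or from the theory of randomness. The fact that computable integrals correspond to Schnorr randomness is Miyabe's [11]. We do not use it, but in his terminology our integrand is a Schnorr integral test.

Two independent supplements follow. Section 4 checks that Schubert's definition of Schnorr randomness agrees with the one now customary. Section 5 simplifies the proof of Levin's representation theorem, which is Theorem 12 of [1].

The theorem statements are not new. I claim the discounting proof and the construction in Section 5, neither of which I know from the literature. The comparison is with the proofs described here; I know [5] only through secondary accounts.

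## 3. Proof of Theorem 1

We show that, in each sense, $z$ is nonrandom exactly when some predictor beats $p$ on $z$.

### From a test to a predictor

Let $V$ be a test, and put $M(\omega)=\sup_n m_V(\omega(n))$. For $m\ge1$, the event $\{M\ge m\}$ is the increasing union over $n$ of the events $\{\omega(n)\in V_m\}$. It therefore has probability at most $2^{-m}$, and
$$\int M\,dP=\sum_{m\ge1}P(M\ge m)\le1 .$$

For any function $s$ on strings with $0\le s\le m_V$, define
$$\boxed{\;Q(x)=\int_{[x]}\ \sup_n s(\omega(n))\ dP(\omega).\;}\tag{1}$$
With the usual convention $\infty\cdot0=0$, we have
$$Q(x)=Q(x0)+Q(x1),\qquad Q(\Lambda)\le1,\qquad Q(x)\ge s(x)p(x).$$
For $N\ge|x|$, restricting the supremum in (1) to $n\le N$ gives the finite sum
$$Q_N(x)=\sum_{y\sqsupseteq x,\ |y|=N}p(y)\,\max_{n\le N}s(y(n)).\tag{2}$$

**(A)** Suppose $m_V(z(n))$ is unbounded. Take $s=m_V$. Evaluate (2) using only the part of $V$ enumerated within $N$ steps. The results increase to $Q(x)$ by monotone convergence, so $Q$ is lower semicomputable.

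Hence $q=(\lambda+Q)/2$ is a positive, lower semicomputable predictor with $D_q\ge\log m_V-1$. So $p$ is not optimal for $z$.

**(B)** Suppose $f\le m_V$ is computable, $g$ is a growth function, $c>0$, and $f(z(n))\ge c\,g(n)$ infinitely often. We may assume $f\ge0$ and $g\ge1$. Take $s(x)=f(x)/\sqrt{g(|x|)}$.

Every term $s(\omega(n))$ with $n>N$ is at most $M(\omega)/\sqrt{g(N)}$. Therefore
$$0\le Q(x)-Q_N(x)\le\frac{\int M\,dP}{\sqrt{g(N)}}\le\frac1{\sqrt{g(N)}},\tag{3}$$
and $Q$ is computable.

Hence $q=(\lambda+Q)/(1+Q(\Lambda))$ is a positive computable distribution with $q\ge Q/2$. For infinitely many $n$,
$$D_q(z(n))\ \ge\ \log s(z(n))-1\ \ge\ \tfrac12\log g(n)+\log c-1 .$$
Since $\lfloor\log g\rfloor$ is a growth function, $p$ is not weakly optimal for $z$.

### From a predictor to a test

This direction is Ville's argument. Given a lower semicomputable predictor $q$, put
$$V_m=\{x:\ q(y)>2^mp(y)\text{ for some }y\sqsubseteq x\}.$$
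These sets are uniformly enumerable, nested and closed under extension. Let $Y$ be the set of minimal members of $V_m$ of length at most $n$. Then
$$\sum_{x\in V_m,\ |x|=n}p(x)=\sum_{y\in Y}p(y)\le2^{-m}\sum_{y\in Y}q(y)\le2^{-m}.$$
The last inequality follows by iterating $q(x)\ge q(x0)+q(x1)$ from the root, since $Y$ is finite and prefix-free. So $V$ is a test, and by its definition $m_V\ge D_q-1$.

**(A)** If $D_q(z(n))$ is unbounded above, so is $m_V(z(n))$. Thus $z$ is not Martin-Löf random.

**(B)** Suppose $q$ is computable and $D_q(z(n))$ grows observably, with growth function $g$. We may assume $q>0$, because replacing $q$ by $(q+\lambda)/2$ lowers $D_q$ by at most 1. Replacing $g$ by $\lfloor g/k\rfloor$ for a large integer $k$, we may also assume that $D_q(z(n))\ge g(n)+1$ infinitely often.

For each $x$, since $q(x)>0$, at least one of the strict inequalities
$$q(x)>2^{g(|x|)}p(x),\qquad\qquad q(x)<2^{g(|x|)+1}p(x)$$
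holds. Approximate $p(x)$ and $q(x)$ until one of them is confirmed. Put $f(x)=g(|x|)$ if the left one has been confirmed, and $f(x)=0$ otherwise.

Then $f$ is computable and $f\le m_V$. Whenever $D_q(z(n))\ge g(n)+1$, the right inequality is false at $z(n)$, so $f(z(n))=g(n)$. Thus $z$ is not Schnorr random. $\qquad\blacksquare$

### Remarks

**Unpredictability.** The last argument works for any computable predictor, additive or not. Taking $p=\lambda$ therefore gives both of Schubert's corollaries that "random" means "unpredictable". The argument also avoids the assertion in [1] that $m_V$ is itself computable, which would require deciding inequalities between computable reals.

**Keeping the growth rate.** Both [1] and the proof above pass from the rate $g$ to $\log g$. Formula (1) can avoid this loss. Let
$$w(m)=\sum_{j=1}^m\frac{2^j}{j(j+1)},\qquad\text{so that}\qquad\int w(M)\,dP\le\sum_{j\ge1}\frac1{j(j+1)}=1.$$
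Given a computable $\mathbb N$-valued $f\le m_V$ and any growth function $h$, take $s(x)=2^{-h(|x|)}w(f(x))$. The same proof applies with $w(M)$ in place of $M$ and error $2^{-h(N)}$ in (3). It gives a computable distribution $q$ with
$$D_q(x)\ge f(x)-2\log(f(x)+1)-h(|x|)-1\qquad\text{whenever }f(x)\ge1 .$$
With $h=\lfloor\log g\rfloor$, this yields $\limsup D_q(z(n))/g(n)\ge\limsup f(z(n))/g(n)$ whenever the right side is positive.

## 4. Supplement: the customary definition of Schnorr randomness

A *Schnorr test* is a uniformly effectively open sequence $(U_m)_{m\ge1}$ such that $P(U_m)\le2^{-m}$ and $P(U_m)$ is computable uniformly in $m$. The following equivalence goes back to Schnorr. It is not needed for Theorem 1, but it shows that (B) holds under either definition.

> **Proposition 2.** A sequence $z$ fails to be Schnorr random in the sense of Section 1 if and only if $z\in\bigcap_mU_m$ for some Schnorr test.

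*Proof.* Let $V,f,g$ witness nonrandomness. After scaling $g$ down, $f(z(n))\ge g(n)$ infinitely often. Put
$$U_m=\{\omega:\ f(\omega(n))>g(n)-1\text{ for some }n\text{ with }g(n)\ge m\}.$$
These sets are uniformly effectively open and contain $z$. Since $m_V$ and $g$ take integer values, a witness $n$ for $\omega$ forces $M(\omega)\ge g(n)$. So $P(U_m)\le2^{-m}$.

We may take $f$ to be integer-valued: otherwise compute a rational approximation to $f(x)$ with error less than $1$ and round it down. The result is still at most $m_V(x)$ and differs from $f(x)$ by less than $2$, so we make this change before scaling $g$. The witnesses $n\le N$ then contribute an explicit finite union of cylinders. The others contribute a subset of $\{M\ge g(N)\}$. So $P(U_m)$ can be computed to within $2^{-g(N)}$.

Conversely, let $z\in\bigcap_mU_m$, and put $t=\sum_m\mathbf 1_{U_m}$. Then $t(z)=\infty$ and $\int t\,dP$ is computable. Let $t_n(\omega)$ count the $m\le n$ for which some prefix of $\omega(n)$ is enumerated into $U_m$ within $n$ steps. This number is computable from $\omega(n)$, and $t_n\uparrow t$. So we can compute $n_1<n_2<\cdots$ with
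$$\int(t-t_{n_k})\,dP<2^{-k}.$$
Let $g(n)=\#\{k:n_k<n\}$. Put $f(\omega(n))=g(n)$ if $n\ge1$ and $t_n(\omega)>t_{n-1}(\omega)$, and $f(\omega(n))=0$ otherwise. Then $f(z(n))=g(n)$ infinitely often.

If $f(\omega(n))\ge k\ge1$ for some $n$, then $t(\omega)-t_{n_k}(\omega)\ge1$. This event has probability less than $2^{-k}$. Hence the sets
$$V_k=\{x:f(y)\ge k\text{ for some }y\sqsubseteq x\}$$
form a test with $f\le m_V$. $\qquad\blacksquare$

## 5. Supplement: predictors as programs

A **process** is a partial computable map $F$ on strings such that $F(x)\sqsubseteq F(x')$ whenever $x\sqsubseteq x'$ are both in its domain. Let
$$O_y=\bigcup\{[x]:F(x)\sqsupseteq y\},$$
and let $p_F(y)$ be the uniform measure of $O_y$. Equivalently, $p_F(y)=\sum2^{-|x|}$, summed over the minimal $x$ with $F(x)\sqsupseteq y$. This is the *Solomonoff predictor* of $F$ in [1].

> **Theorem 3** (Levin [12]; Theorem 12 of [1]). The lower semicomputable predictors are exactly the functions $p_F$.

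The known proofs allocate input intervals to strings in stages, always placing a child's intervals inside those already given to its parent. One version first modifies the approximations so that each is itself a predictor ([1, Lemma 1], [13, §5.1]). Another postpones requests that do not yet fit and proves that they are met in the limit ([14], [15, Theorem 1.4]).

We keep Levin's intervals but give each string its own coordinate, much as in arithmetic decoding. The approximations for different strings then need no coordination, and there is no allocation to maintain.

*Proof.* The sets $O_y$ are uniformly effectively open, and $O_{y0},O_{y1}$ are disjoint subsets of $O_y$. So $p_F$ is a lower semicomputable predictor.

Conversely, let $q$ be such a predictor. Take any computable rational approximations $0=h(y,0)\le h(y,1)\le\cdots$ converging to $q(y)$. The intervals $I(y,k)=[h(y,k),h(y,k+1))$ partition $[0,q(y))$. Starting at $0$, lay translates of
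$$I(y0,0),\ I(y1,0),\ I(y0,1),\ I(y1,1),\ \dots$$
end to end, and call them the *slots of $y$*. They fill $[0,q(y0)+q(y1))$, which lies inside $[0,q(y))$.

Consider a machine that reads the binary digits of a uniformly random $u\in[0,1]$, at most one per step.

1. It searches for $k$ with $u<h(\Lambda,k)$, and on success enters state $\Lambda$.
2. In state $y$, it searches for a slot of $y$ containing $u$. If that slot is the translate of $I(yb,k)$, it translates $u$ back into $I(yb,k)$, enters state $yb$, and repeats this step.

A search may run forever. The current $u$ is always the input plus a known rational. So on irrational inputs, which have probability 1, every comparison with an endpoint terminates.

We claim that for every Borel set $A$,
$$\Pr(\text{the machine enters }y\text{ with }u\in A)=\operatorname{Leb}\bigl(A\cap[0,q(y))\bigr).\tag{4}$$
This holds for $\Lambda$ by step 1. Suppose it holds for $y$. Entering $yb$ with $u\in A$ means entering $y$ with $u$ in the translate of $A\cap I(yb,k)$ for some $k$. These translates are disjoint subsets of $[0,q(y))$. The probability is therefore $\sum_k\operatorname{Leb}(A\cap I(yb,k))$, which is (4) for $yb$.

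Let $F(x)$ be the state after $|x|$ steps on input digits $x$, undefined if the machine has not yet entered $\Lambda$. Then $F$ is a process, and $O_y$ is the set of inputs on which the machine enters $y$. By (4), $p_F(y)=q(y)$. $\qquad\blacksquare$

## References

1. L. K. Schubert, *Predictability and Randomness*, Technical Report TR77-2, University of Alberta, 1977; posted on arXiv, January 2024.
2. P. Martin-Löf, The definition of random sequences, *Information and Control* 9 (1966), 602–619.
3. L. A. Levin, On the notion of a random sequence, *Soviet Math. Doklady* 14 (1973), 1413–1416.
4. C. P. Schnorr, *Zufälligkeit und Wahrscheinlichkeit*, Lecture Notes in Mathematics 218, Springer, 1971.
5. C. P. Schnorr and P. Fuchs, General random sequences and learnable sequences, *J. Symbolic Logic* 42 (1977), 329–340.
6. J. Ville, *Étude critique de la notion de collectif*, Gauthier-Villars, 1939.
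7. R. Downey and D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
8. A. Nies, *Computability and Randomness*, Oxford University Press, 2009.
9. G. de Cooman, F. Persiau and J. De Bock, Randomness and imprecision: from supermartingales to randomness tests, arXiv:2308.13462.
10. R. Downey, E. Griffiths and S. Reid, On Kurtz randomness, *Theoretical Computer Science* 321 (2004), 249–270.
11. K. Miyabe, $L^1$-computability, layerwise computability and Solovay reducibility, *Computability* 2 (2013), 15–29.
12. A. K. Zvonkin and L. A. Levin, The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms, *Russian Math. Surveys* 25 (1970), 83–124.
13. A. Shen, V. A. Uspensky and N. Vereshchagin, *Kolmogorov Complexity and Algorithmic Randomness*, American Mathematical Society, 2017.
14. A. R. Day, Increasing the gap between descriptional complexity and algorithmic probability, *Trans. Amer. Math. Soc.* 363 (2011), 5577–5604.
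15. T. F. Sterkenburg, A generalized characterization of algorithmic probability, arXiv:1508.05733.
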